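\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Localization beyond hyperfunctions]{Localization of generalized
functions beyond Sato's hyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

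\begin{abstract}
Exponential growth of the Fourier transform is usually regarded as the
limit at which generalized functions cease to have supports. The limit
is shown to lie higher and is determined. For every weight $\omega$
with $\int^\infty \d t/\omega(t)=\infty$, for instance
$\omega(t)=t\log(e+t)$, a flabby Euclidean invariant sheaf containing
the Fourier hyperfunctions is constructed. Its global sections are
analytic functionals and include the Fourier transforms of all functions
bounded by $e^{\omega(|\xi|)}$. In particular, tempered
ultrahyperfunctions acquire real supports in every dimension. A
Paley--Wiener-type theorem is proved and the supports are related to
carrier cones. If the integral converges, no notion of support with a
Paley--Wiener property admits a compactly supported radial element whose
Fourier transform grows as fast as $e^{\omega(|\xi|)}$.
\end{abstract}

\maketitle

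\section{Introduction}
\label{s1}

The faster the Fourier transform of a generalized function grows, the
harder it is to say where the generalized function is located. Suppose
the growth is at most $e^{\omega(|\xi|)}$. If
$\int^\infty\omega(t)t^{-2}\,\d t<\infty$, there are test functions of
compact support and the ordinary definition of support
applies~\cite{Jaffe}. For $\omega(t)=o(t)$, supports are provided by
quasianalytic ultradistributions~\cite{H85} and by Fourier
hyperfunctions~\cite{Kawai}. Here the local theory is believed to end.
Hyperfunctions are customarily described as the widest localizable class,
and exponential growth is taken as the border between local and nonlocal
field theories~\cite{Meiman,NM,FS}.

Beyond this border, weaker substitutes are used. The tempered
ultrahyperfunctions of Sebasti\~ao e Silva~\cite{Silva} and
Hasumi~\cite{Hasumi}, whose Fourier transforms grow exponentially, are
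described by complex carriers, which are not unique (see~\cite{BN}). For
faster growth, there are the carrier cones of Soloviev~\cite{Sol}, which
Smirnov~\cite{Smirnov} extended to the Fourier transforms of all Sato's
hyperfunctions. A carrier cone, however, records only directions at
infinity. The one exception known to us concerns a single variable, where
ultrahyperfunctions can be localized by the real part of the
argument~\cite{Silva,DV}. The purpose of this paper is to find out how
far supports actually exist in $\R^k$.

The answer is given by the condition
\begin{equation}\label{main}
\int_1^\infty\frac{\d t}{\omega(t)}=\infty .
\end{equation}
When it holds, we construct a flabby sheaf $\cQ_\omega$ on the radial
compactification of $\R^k$ that contains the sheaf $\cQ$ of Fourier
hyperfunctions. Its global sections form the dual of a test function
space and include the Fourier transforms of all functions of growth
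$e^{\omega}$. The sections supported in a compact set $K$ are limits of
hyperfunctions supported in $K$, and for convex $K$ they are described by
a Paley--Wiener-type theorem. When~(\ref{main}) fails, we prove that three
elementary properties of supports are incompatible with the existence of
a local radial operator whose symbol grows as fast as $e^\omega$. Thus the
growth $e^{t\log t\log\log t}$ is localizable, while
$e^{t\log^{1+\eps}t}$ is not.

The usual objection to supports in the exponential range is that a
differential operator of infinite order may be a translation. But the
symbol of a translation is large at imaginary frequencies, and we only
need symbols that are large at real ones. We therefore introduce a space
$A$ of even entire functions that may grow like $e^{\omega}$ along the
real axis but are infra-exponential along the imaginary axis. The
operators $a(\sqrt{-\Delta})$, $a\in A$, are adjoined to hyperfunctions by
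taking the cokernel of the Helmholtz operator $\Delta+\lambda^2$ on
$A$-valued Fourier hyperfunctions. The main point is that this operator is
locally injective. For nonreal $\lambda$, a solution of the Helmholtz
equation is exponentially smaller inside a ball than near its boundary.
Under condition~(\ref{main}), no nonzero element of $A$ is that small.

The material is arranged as follows. Section~\ref{s2} collects the facts
about Fourier hyperfunctions and weights that we need. In
Section~\ref{s3}, the main results are stated. Section~\ref{s4} deals with
the space $A$, and Section~\ref{s5} with the Helmholtz operator. In
Section~\ref{s6}, we construct the sheaf and prove the Paley--Wiener-type
theorem. The necessity of~(\ref{main}) is established in Section~\ref{s7}.
In Section~\ref{s8}, we comment on the scope of the results. A lemma on
conformal mappings is proved in Appendix~\ref{app}.

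\section{Fourier hyperfunctions and weights}
\label{s2}

Throughout, $|\cdot|$ is the Euclidean norm, $\zeta=\xi+i\eta\in\C^k$, and
$\zeta^2=\sum_j\zeta_j^2$. For an even function $a$ on $\C$, we write
$a\rad\zeta=a(\sqrt{\zeta^2})$. Note that $|\sqrt{\zeta^2}|\le|\zeta|$ and
$|\Im\sqrt{\zeta^2}|\le|\eta|$. The Fourier transformation is
$\hat u(\zeta)=u(e^{i\,\cdot\,\zeta})$, and
$H_K(\eta)=\sup_{x\in K}(-x\cdot\eta)$. The letters $C,c,N$ denote positive
constants that may change from line to line.

Let $\D$ be the radial compactification of $\R^k$. The finite parts of two
disjoint compact subsets of $\D$ are at a positive distance. For an open
set $W\subset\D$ and $\delta>0$, let $\cP_\delta(W)$ be the space of
functions holomorphic for $x\in W\cap\R^k$, $|y|<\delta$, with the finite
norm
\[
\|f\|_{W,\delta}=\sup|f(x+iy)|e^{\delta|x|}.
\]
For a compact set $K\subset\D$, let $\cP(K)$ be the inductive limit of
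these spaces over $W\supset K$ and $\delta>0$. The space $\cP=\cP(\D)$ is
the Gelfand--Shilov space $S^1_1$. We use the following known results.
\begin{enumerate}
\item[a)] $\cP(K)$ is a nuclear DFS space in which $\cP$ is dense, and the
Fourier transformation is an automorphism of
$\cP$~\cite{Kawai,Kaneko}.
\item[b)] For every Fr\'echet space $E$, there is a flabby sheaf $\cQ^E$ on
$\D$ whose global sections with support in $K$ form the space
$L(\cP(K),E)=E\mathbin{\hat\otimes_\pi}\cP(K)'$ \cite{Junker,Nagamachi}.
The sheaf $\cQ=\cQ^\C$ restricts on $\R^k$ to Sato's hyperfunctions.
\item[c)] For a convex compact $K\subset\R^k$, the Fourier transformation
is an isomorphism of $\cP(K)'$ onto the Fr\'echet space of entire functions
that are $O(e^{H_K(\eta)+\eps|\zeta|})$ for every $\eps>0$
\cite[Theorem~15.1.5]{ALPDO}.
\end{enumerate}

We call a real function on $\C^n$ \emph{tame} if, for some $m$, its
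oscillation on the balls $|z'-z|\le(2+|z|)^{-m}$ is bounded. By the mean
value property, weighted $L^1$, $L^2$, and uniform bounds for entire
functions with a tame exponent imply one another up to a polynomial
factor.

\begin{defn}
A \emph{weight} is a continuous function $\omega$ on $[0,\infty)$ such that
$\omega(t)/t$ is positive and nondecreasing for $t>0$, $\omega(t)/t\to\infty$,
and $\omega(2t)=O(\omega(t))$ as $t\to\infty$.
\end{defn}

A weight grows at most polynomially. We denote its inverse function by
$\rho$. By Fubini's theorem, (\ref{main}) is equivalent to
\begin{equation}\label{inv}
\int_1^\infty\rho(s)s^{-2}\,\d s=\infty .
\end{equation}
Let $\Hh$ be the half-plane $\Re w>0$. The next lemma is proved in
Appendix~\ref{app}.

\begin{lem}
\label{conf}
For every weight $\omega$, there is a function $g$ that is holomorphic near
$\bar\Hh$, maps $\bar\Hh$ homeomorphically onto a closed subset of
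$\bar\Hh$ and $[0,\infty)$ onto itself, and has the following properties
for $w\in\bar\Hh$:
\begin{enumerate}
\item[a)] $\rho(s)/8\le g(s)\le\rho(s)/2$ for $s\ge1$, and
$g(|w|)/\sqrt2\le|g(w)|\le\sqrt2\,g(|w|)$;
\item[b)] $|g'(w)|\ge c(1+|w|)^{-3}$;
\item[c)] there is a $\theta_0\in(0,\pi/2)$ such that
$|\arg g(w)|\ge\theta_0$ if $|\arg w|\ge\pi/6$.
\end{enumerate}
\end{lem}

We fix such a $g$, set $\Omega=g(\Hh)$ and $h=g^{-1}$, and define
\[
\psi(\pm\lambda)=\Re h(\lambda)\quad\text{for }\lambda\in\Omega,\qquad
\psi=0\quad\text{outside }\Omega\cup-\Omega .
\]
The function $\psi$ is even, continuous, nonnegative, and harmonic where it
is positive. Hence it is subharmonic. It vanishes on the imaginary axis.
By~a),
\[
c|\lambda|\le|h(\lambda)|\le C(1+\omega(|\lambda|)),\qquad
\psi(t)\ge2\omega(|t|)\quad\text{for large real }t .
\]
By~b), $|h'|\le C(1+|h|)^3$. It follows that $\psi$ is tame on $\C$ and
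$\psi\rad\cdot$ is tame on $\C^k$. By~c), the sector
$S=\{\lambda\neq0:|\arg\lambda|<\theta_0\}$ does not meet $\partial\Omega$.
It therefore lies in $\Omega$, and $\psi\ge|h|/2$ on $S$.

\begin{lem}
\label{J}
There is an even entire function $J$ such that $|J|\le Ce^{\psi}$ on $\C$,
$|J(t)|\ge e^{\omega(|t|)}$ on $\R$, and
\begin{equation}\label{Jlow}
|J(\lambda)|\ge c(1+|\lambda|)^{-N}e^{\psi(\lambda)},\qquad|\Im\lambda|\le1 .
\end{equation}
\end{lem}

\begin{proof}
We use the classical construction of Mittag-Leffler type. Let
$\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$.
Set $F=\chi(\Re h)e^h(1+h)^{-6}$ on $\Omega$ and $F=0$ elsewhere. Then $F$ is
smooth and $|\bar\partial F|\le C(1+|\lambda|)^{-3}$, so that
$v=(\pi\lambda)^{-1}*\bar\partial F$ is bounded. The function
$J_0(\lambda)=(F-v)(\lambda)+(F-v)(-\lambda)$ is even, entire, and bounded by
$Ce^\psi$. For large $\lambda\in S$, we have
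$|J_0|\ge\frac12e^\psi|1+h|^{-6}$. Hence $J_0$ has only finitely many zeros
in the strip $|\Im\lambda|\le1$. Dividing by the even polynomial with these
zeros and multiplying by a large constant, we obtain $J$.
\end{proof}

\section{Definitions and statements of the main results}
\label{s3}

We write $a(D)$ for the operator whose Fourier multiplier is $a\rad\xi$. A
function that is holomorphic for $|\eta|<1$ and is $O(e^{\eps|\zeta|})$ there
for every $\eps>0$ is a multiplier of $\cP$. By~(\ref{Jlow}), this applies
to $1/J\rad\zeta$.

\begin{defn}
The space $\cP_J$ is the image of the injective operator
$J(D)^{-1}\colon\cP\to\cP$. It is topologized so that
$J(D)\colon\cP_J\to\cP$ is an isomorphism.
\end{defn}

Thus every $u\in\cP_J'$ has the form $J(D)u_0$ with a unique $u_0\in\cP'$,
and its Fourier transform is $\hat u=J\rad\xi\hat u_0$. Every distribution
$F$ for which $F/J\rad\xi$ is tempered is such a Fourier transform. This
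includes all measurable functions bounded by $Ce^{\omega(|\xi|)}$ and all
distributions of exponential growth. In particular, $\cP_J'$ contains the
tempered ultrahyperfunctions.

\begin{thm}
\label{T1}
Let $\omega$ be a weight satisfying~$(\ref{main})$. There is a flabby sheaf
$\cQ_\omega$ on $\D$ with $\cQ_\omega(\D)=\cP_J'$ and the following
properties.
\begin{enumerate}
\item[a)] The restriction mapping $\cP'\to\cP_J'$ is induced by an injective
morphism of sheaves $\cQ\to\cQ_\omega$.
\item[b)] For every compact $K\subset\D$, the space $\cQ_\omega[K]$ of
global sections supported in $K$ is a Fr\'echet space continuously embedded
in $\cP_J'$, and $\cP(K)'$ is densely and continuously embedded in it.
\item[c)] Supports are covariant under Euclidean motions and are not
increased by differential operators with polynomial coefficients.
Convolution with a measure supported in a compact set $L\subset\R^k$ maps
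$\cQ_\omega[K]$ to $\cQ_\omega[K+L]$ for every compact $K\subset\R^k$.
\end{enumerate}
\end{thm}

By~b), the dual of $\cQ_\omega[K]$ is a space of germs of analytic functions
near $K$ that contains $\cP_J$. Supports are therefore detected by ordinary
test functions defined near $K$, as they are for hyperfunctions.

\begin{thm}
\label{T2}
Let $(\ref{main})$ hold and let $K\subset\R^k$ be a nonempty convex compact
set. The Fourier transformation maps $\cQ_\omega[K]$ bijectively onto the
space of entire functions $F$ such that, for every $\eps>0$,
\begin{equation}\label{PW}
|F(\zeta)|\le C_\eps\exp\bigl(\psi\rad\zeta+H_K(\eta)+\eps|\zeta|\bigr).
\end{equation}
\end{thm}

For example, $J(D)\delta$ is supported at the origin, although its Fourier
transform exceeds $e^{\omega(|\xi|)}$ on all of $\R^k$. Hence $\cQ_\omega$ is
strictly larger than the sheaf of hyperfunctions at every point of $\R^k$.

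Let $\mathcal F$ be the isomorphism of~\cite{Smirnov} from ultrafunctionals
onto hyperfunctions on $\R^k$. For $u\in\cP_J'$, the restriction of $\hat u$
to $\R^k$ is a hyperfunction, and we set
$u^{\mathcal U}=\mathcal F^{-1}(\hat u|_{\R^k})$.

\begin{cor}
\label{cones}
Let $(\ref{main})$ hold. If the support of $u\in\cP_J'$ lies in the closure
in $\D$ of a closed cone $K$, then $K$ is a carrier cone of
$u^{\mathcal U}$.
\end{cor}

To show that~(\ref{main}) is not an artifact of the construction, we must
say what is required of a notion of support in general. In the next
definition, $\cC(K)$ stands for the Fourier transforms of the generalized
functions supported in $K$.

\begin{defn}
\label{system}
A \emph{support system} is a family of vector spaces $\cC(K)$ of entire
functions on $\C^k$, indexed by the compact sets $K\subset\R^k$, such that
\begin{enumerate}
\item[I] $\cC(K)\cap\cC(L)=\{0\}$ if $K\cap L=\varnothing$;
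\item[II] $\hat\mu\,\cC(K)\subset\cC(K+L)$ for every measure $\mu$ supported
in $L$;
\item[III] for every $G\in\cC(K)$, there is a compact set $L$ such that
$\cC(L)$ contains every entire function $F$ satisfying, for some $N$,
\begin{equation}\label{major}
\int_{\C^k}\frac{|F(\zeta)|^2}{1+|G(\zeta)|^2}\,
\frac{\d\xi\,\d\eta}{(1+|\zeta|)^{N}}<\infty .
\end{equation}
\end{enumerate}
A weight $\omega$ is \emph{localizable} if some support system contains an
$O(k)$-invariant function $G$ with $|G(\xi)|\ge e^{\omega(|\xi|)}$ on $\R^k$.
\end{defn}

Condition~III is a weak form of the Paley--Wiener theorem. It says only that
compactness of the support can be read off from the size of the Fourier
transform. Distributions, ultradistributions, and hyperfunctions all give
support systems.

\begin{thm}
\label{T3}
In every dimension $k\ge1$, a weight $\omega$ is localizable if and only if
$\int_1^\infty\d t/\omega(t)=\infty$.
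\end{thm}

\begin{rem}
By~(\ref{inv}), the condition means that the inverse function of $\omega$
violates the integral condition of~\cite{Jaffe}. The weights $t^{1/\beta}$,
$0<\beta<1$, which correspond to the Gelfand--Shilov spaces $S^\beta$ of
entire functions, are not localizable.
\end{rem}

\section{The space of symbols}
\label{s4}

In Sections~\ref{s4}--\ref{s6}, we assume~(\ref{main}). Let $A$ be the
Fr\'echet space of even entire functions on $\C$ with the finite norms
\[
\|a\|_\eps=\sup_{\lambda\in\C}|a(\lambda)|e^{-\psi(\lambda)-\eps|\lambda|},
\qquad\eps>0 .
\]
It contains $J$ and the even polynomials. Multiplication by $\lambda^2$ is
continuous on $A$. Since $\psi$ is tame, so is the derivative
$a\mapsto\dot a=\d a/\d(\lambda^2)$. For $\mu\in\C$, we set
\[
(\beta_\mu a)(\lambda)=\frac{a(\lambda)-a(\mu)}{\lambda^2-\mu^2}.
\]

\begin{lem}
\label{div}
If $a\in A$ and $a(\mu)=0$, then
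$\|\beta_\mu a\|_\eps\le C_\eps(1+|\mu|)^N\|a\|_\eps$. For arbitrary $a\in A$,
the same inequality holds with the additional factor
$e^{\psi(\mu)+\eps|\mu|}$ on the right.
\end{lem}

\begin{proof}
Let $r=(2+|\mu|)^{-m}$, where $m$ is so large that $\psi$ has bounded
oscillation on the discs of radius $4r$ about $\pm\mu$. Outside the two discs
of radius $r$ about $\pm\mu$, we have $|\lambda^2-\mu^2|\ge r^2$. Inside
them, we apply the maximum principle to the components of their union. This
gives the first statement. The second follows on replacing $a$ by
$a-a(\mu)$.
\end{proof}

We shall use the Carleman--Tsuji inequality~\cite[Theorem~III.68]{Tsuji} in
the following form. Let $U\ge0$ be a nonconstant continuous subharmonic
function on $\C$. Suppose the set $\{U>0\}$ meets each circle $|w|=s\ge s_0$
in a set of angular measure at most $\theta(s)<2\pi$. Then
\begin{equation}\label{CT}
\log\max_{|w|=2s}U(w)\ge\pi\int_{s_0}^s\frac{\d\sigma}{\sigma\theta(\sigma)}-C,
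\qquad s\ge s_0 .
\end{equation}

\begin{lem}
\label{PL}
Let $a\in A$. Suppose that, for some $C,c>0$,
\[
|a(\lambda)|\le C\bigl(1+e^{\psi(\lambda)-c|\lambda|}\bigr),\qquad
\lambda\notin S\cup-S .
\]
Then $a$ is constant.
\end{lem}

\begin{proof}
The function $a$ is bounded outside $\Omega\cup-\Omega$. Set
$U(w)=\log^+(|a(g(w))|/C')$ on $\bar\Hh$, where $C'$ is large. Then $U$
vanishes near the imaginary axis, and its extension by zero is subharmonic
on $\C$. Since $a\in A$ and $|g(w)|\le C|w|$, we have $U(w)=O(|w|)$. If
$\pi/6\le|\arg w|\le\pi/2$, then $g(w)\notin S\cup-S$ by
Lemma~\ref{conf}\,c), and the hypothesis gives
\[
U(w)\le\bigl(\Re w-c'g(|w|)\bigr)^+,\qquad c'=c/\sqrt2 .
\]
Since $g(s)/s\to0$, we can take $\theta(s)=\pi-2c'g(s)/s$ for large $s$. If
$U\not\equiv0$, then~(\ref{CT}) yields
\[
\log\max_{|w|=2s}U\ge\log s+\frac{2c'}{\pi}\int_{s_0}^s
\frac{g(\sigma)}{\sigma^2}\,\d\sigma-C .
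\]
The integral is unbounded by~(\ref{inv}) and Lemma~\ref{conf}\,a), which
contradicts $U(w)=O(|w|)$. Thus $U\equiv0$, and $a$ is bounded on $\C$. The
lemma follows from Liouville's theorem.
\end{proof}

The next proof uses Cauchy transforms in the way that is customary in
weighted polynomial approximation.

\begin{lem}
\label{dense}
Even polynomials are dense in $A$.
\end{lem}

\begin{proof}
Let $T\in A'$ annihilate the even polynomials. Since $\psi$ is tame, the
topology of $A$ is also given by weighted $L^1$ norms. Hence
$T(a)=\int a\nu$, where the integral is taken with respect to area and $\nu$
is an even function with $|\nu(w)|\le Ce^{-\psi(w)-\eps|w|}$ for some
$\eps>0$. For $a\in A$, consider the even entire function
\[
b(\lambda)=T(\beta_\lambda a)=\int\frac{a(w)\nu(w)}{w^2-\lambda^2}
-a(\lambda)\int\frac{\nu(w)}{w^2-\lambda^2}.
\]
It belongs to $A$ by Lemma~\ref{div}. For even $\phi$, we have
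$\int\phi/(w^2-\lambda^2)=\lambda^{-1}\int\phi/(w-\lambda)$. The first
integral is therefore $O(1/|\lambda|)$. The second equals
$\lambda^{-2n}\int w^{2n}\nu/(w^2-\lambda^2)$ for every $n$, because $T$
vanishes on polynomials. We use the inequality
$|w|^{2n}e^{-\eps|w|/2}\le(4n/e\eps)^{2n}$ with
$n=\lfloor\eps|\lambda|/4\rfloor$ and find that it is
$O(e^{-\eps|\lambda|/2})$. Thus, for $|\lambda|\ge1$,
\[
|b(\lambda)|\le C|\lambda|^{-1}+Ce^{\psi(\lambda)-\eps|\lambda|/4}.
\]
By Lemma~\ref{PL}, $b$ is constant. It tends to zero along the imaginary
axis, so $b=0$. For $a=\lambda^2a_0$ with $a_0\in A$, we obtain
$T(a_0)=b(0)=0$. Hence $T=0$, and the lemma is proved.
\end{proof}

\section{The Helmholtz operator on $A$-valued hyperfunctions}
\label{s5}

Let $P=\Delta+\lambda^2$, where $\Delta$ acts in the variable $x\in\R^k$ and
$\lambda^2$ acts on $A$. This is an endomorphism of the sheaf $\cQ^A$. We
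identify $u\in\cP'$ with $1\otimes u\in L(\cP,A)$. This section is devoted to
the following result.

\begin{thm}
\label{key}
Let $V\in L(\cP,A)$, $u\in\cP'$, and let $K\subset\D$ be compact. If $PV-u$
is supported in $K$, then both $V$ and $u$ are supported in $K$.
\end{thm}

We first treat smooth functions.

\begin{lem}
\label{smooth}
Let $O\subset\R^k$ be open and let $v\colon O\to A$ be smooth. If $Pv$ does
not depend on $\lambda$, then $v=0$.
\end{lem}

\begin{proof}
Set $w=Pv$ and fix $x_0\in O$. Let $\chi\in C_0^\infty(O)$ equal $1$ on a
ball of radius $r$ about $x_0$. For $\Im\lambda\ge1$, let $E_\lambda$ be the
fundamental solution of $\Delta+\lambda^2$ with Fourier transform
$(\lambda^2-\xi^2)^{-1}$. Its expression in terms of the Hankel function
$H^{(1)}_{k/2-1}$ gives
$|E_\lambda(x)|\le C|\lambda|^ke^{-r\Im\lambda}$ for $|x|\ge r$. We have
\[
\chi v=E_\lambda*(\chi w)+E_\lambda*([\Delta,\chi]v).
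\]
The first term is $O(1/|\lambda|)$, because $|\lambda^2-\xi^2|\ge|\lambda|$
and the Fourier transform of $\chi w$ is integrable. Hence the even function
$a=v(x_0)$ satisfies, for every $\eps>0$,
\[
|a(\lambda)|\le C|\lambda|^{-1}+C_\eps|\lambda|^k
e^{\psi(\lambda)+\eps|\lambda|-r|\Im\lambda|},\qquad|\Im\lambda|\ge1 .
\]
Outside $S\cup-S$, we have $|\Im\lambda|\ge|\lambda|\sin\theta_0$. By
Lemma~\ref{PL}, $a$ is constant. It tends to zero along the imaginary axis,
so $a=0$.
\end{proof}

We reduce the general case to Lemma~\ref{smooth} by a Poisson
transformation. Set $M=\sqrt{1-\Delta}$, and let $\Pi_t$, $t>0$, be the
convolution kernel of $e^{-tM}$. Its Fourier transform
$e^{-t\sqrt{1+\xi^2}}$ belongs to $\cP$, and so does $\Pi_t$. For a Fr\'echet
space $E$ and $T\in L(\cP,E)$, we set
\[
T_t(x)=T(\Pi_t(x-\cdot)).
\]
This is a smooth $E$-valued solution of the equation
$\partial_t^2T_t=(1-\Delta)T_t$. For every $\delta>0$, each of its
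derivatives is $O(e^{\delta|x|})$, locally uniformly in $t>0$. The next lemma
is a version of the description of supports by harmonic functions given
in~\cite[Section~9.1]{ALPDO}.

\begin{lem}
\label{crit}
Let $K\subset\D$ be compact. Suppose that, for every open neighborhood $W'$
of $K$ and every $\delta>0$, the functions $t^{-1}T_t(x)$,
$\partial_tT_t(x)$, and $\nabla_xT_t(x)$, multiplied by $e^{-\delta|x|}$, are
bounded in $E$ for $x\in\R^k\setminus W'$ and $0<t\le1$. Then $T$ is
supported in $K$.
\end{lem}

\begin{proof}
Let $f\in\cP_\delta(W)$, where $W\supset K$. Choose a neighborhood $W'$ of
$K$ whose closure lies in $W$. Let $\chi$ be a smooth function with bounded
derivatives that equals $1$ on $W'\cap\R^k$ and whose support is at a
positive distance from $\R^k\setminus W$. By Cauchy's inequalities, there is
a $\tau\in(0,1]$, independent of $f$, such that the series
\[
\Phi(x,t)=\sum_{n\ge0}\frac{t^{2n+1}}{(2n+1)!}(1-\Delta)^nf(x)
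\]
converges for $x\in\operatorname{supp}\chi$ and $0\le t\le\tau$. Moreover,
$t^{-1}\Phi$ and the first and second derivatives of $\Phi$ are bounded there
by $C\|f\|_{W,\delta}e^{-\delta|x|}$. Set
\[
I(t)=\int\chi\,(T_t\,\partial_t\Phi-\Phi\,\partial_tT_t)\,\d x .
\]
Since $\Phi$ and $T_t$ satisfy the same equation, integration by parts gives
\[
I'(t)=\int\nabla\chi\cdot(T_t\nabla\Phi-\Phi\nabla T_t)\,\d x .
\]
As $\nabla\chi$ vanishes on $W'$, every continuous seminorm of $I'(t)$ is at
most $C\|f\|_{W,\delta}$ for $0<t\le\tau$. The same is true of $I(\tau)$.
Hence
\[
\tilde T(f)=\lim_{t\to0}I(t)=I(\tau)-\int_0^\tau I'(t)\,\d t
\]
is continuous on $\cP_\delta(W)$. Another choice of $\chi$ changes $I(t)$ by
$O(t)$, so these mappings define an element $\tilde T\in L(\cP(K),E)$. For
$f\in\cP$, we can take $\chi=1$, and then
\[
I(t)=T\bigl(e^{-tM}(\cosh tM+\sinh tM)f\bigr)=T(f)
\]
for small $t$. Thus $\tilde T$ extends $T$, and the lemma is proved.
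\end{proof}

\begin{proof}[Proof of Theorem~$\ref{key}$]
Set $G=PV-u\in L(\cP(K),A)$ and $O=\R^k\setminus K$. For $s\ge0$, let
\[
Y_s(x)=\int_0^\infty(4\pi\tau)^{-k/2}e^{-x^2/4\tau-(1+s^2)\tau}\,\d\tau
\]
be the kernel of $(1+s^2-\Delta)^{-1}$. We have the identities
\[
\frac2\pi\int_0^\infty s\sin(ts)e^{-s^2\tau}\,\d s
=\frac{t\,e^{-t^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}},\qquad
e^{-tM}=\int_0^\infty\frac{t\,e^{-t^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}\,
e^{-\tau M^2}\d\tau .
\]
They imply that
\begin{equation}\label{sub}
\Pi_t(x)=\frac2\pi\int_0^\infty s\sin(ts)\,Y_s(x)\,\d s,\qquad x\ne0 .
\end{equation}
The integral defining $Y_s$ also shows that $Y_s(x+iy)$ is holomorphic for
$|y|<|x|/2$ and is bounded there by $C_de^{-(1+s)|x|/4}$ if $|x|\ge d>0$.

For $x\in O$, we can therefore define $n_s(x)=G(Y_s(x-\cdot))\in A$. Let $W'$
be an open neighborhood of $K$. We apply the continuity of $G$ on
$\cP_\delta(W'')$, where $W''$ is a fixed neighborhood of $K$ whose closure
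lies in $W'$. This gives an $r>0$ such that, for all $\eps,\delta>0$ and every
multi-index $\alpha$,
\begin{equation}\label{ns}
\|\partial^\alpha n_s(x)\|_\eps\le Ce^{-rs+\delta|x|},\qquad
x\in\R^k\setminus W',\ s\ge0 .
\end{equation}
By analytic continuation, (\ref{sub}) holds for $\Pi_t(x-\cdot)$ as an
element of $\cP_\delta(W'')$ with small $\delta$. Hence
\[
G_t=\frac2\pi\int_0^\infty s\sin(ts)\,n_s\,\d s\quad\text{on }O .
\]

Let $\mu_s=i\sqrt{1+s^2}$. Write $m_s(x)$ for the value of the function
$n_s(x)\in A$ at $\lambda=\mu_s$. Since $\Delta n_s=-\mu_s^2n_s$, we have
\[
P\beta_{\mu_s}n_s=(\lambda^2-\mu_s^2)\beta_{\mu_s}n_s=n_s-m_s .
\]
Because $\psi(\mu_s)=0$, Lemma~\ref{div} shows that $m_s$ and
$\beta_{\mu_s}n_s$ satisfy~(\ref{ns}) with $r/2$ in place of $r$. Thus the
functions
\[
u_t^\sharp=\frac2\pi\int_0^\infty s\sin(ts)\,m_s\,\d s,\qquad
V_t^\sharp=\frac2\pi\int_0^\infty s\sin(ts)\,\beta_{\mu_s}n_s\,\d s
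\]
are smooth on $O$ and satisfy the bounds required in Lemma~\ref{crit}. We
have $G_t=u_t^\sharp+PV_t^\sharp$ on $O$. On the other hand,
$G_t=PV_t-u_t$. Consequently,
\[
P(V_t-V_t^\sharp)=u_t+u_t^\sharp\quad\text{on }O,
\]
and the right-hand side does not depend on $\lambda$. By Lemma~\ref{smooth},
$V_t=V_t^\sharp$ and $u_t=-u_t^\sharp$ on $O$ for every $t>0$. It remains to
apply Lemma~\ref{crit} to $V$ and $u$. The theorem is proved.
\end{proof}

\section{Construction of the sheaf and the Fourier transformation}
\label{s6}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
Define $\cQ_\omega=\cQ^A/P\cQ^A$. Suppose $PV=u$ on an open set
$W\subset\D$, where $V\in\cQ^A(W)$ and $u\in\cQ(W)$. We extend $V$ and $u$ to
$\D$ by flabbiness and apply Theorem~\ref{key} with $K=\D\setminus W$. This
gives $V=0$ and $u=0$. Hence the sequence
\[
0\longrightarrow\cQ^A\stackrel{P}{\longrightarrow}\cQ^A\longrightarrow
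\cQ_\omega\longrightarrow0
\]
is exact, and the morphism $\cQ\to\cQ_\omega$ induced by
$u\mapsto1\otimes u$ is injective. Since $\cQ^A$ is flabby, so is
$\cQ_\omega$, and
\begin{equation}\label{quot}
\cQ_\omega[K]=L(\cP(K),A)/P\,L(\cP(K),A)
\end{equation}
for every compact $K\subset\D$.

We now identify the global sections. For $a\in A$, the function
$(a/J)\rad\zeta$ is a multiplier of $\cP$ by~(\ref{Jlow}). The bilinear
mapping $(a,u)\mapsto(a/J)(D)u$ from $A\times\cP'$ to $\cP'$ is separately
continuous. It is therefore continuous and defines a continuous mapping
$\pp_0\colon L(\cP,A)\to\cP'$. Set $\pp=J(D)\pp_0$, so that
\[
\pp\colon L(\cP,A)\to\cP_J',\qquad\pp(a\otimes u)=a(D)u .
\]
Clearly $\pp P=0$. The mapping $\pp$ is surjective because
$\pp_0(J\otimes u)=u$. To find its kernel, set
\[
\Theta_a(\zeta)=\beta_\mu\Bigl(a-\frac{a(\mu)}{J(\mu)}J\Bigr),\qquad
\mu=\sqrt{\zeta^2},\quad|\eta|<1 .
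\]
This is an $A$-valued holomorphic function of $\zeta$. By~(\ref{Jlow}) and the
first part of Lemma~\ref{div},
$\|\Theta_a(\zeta)\|_\eps\le C_\eps e^{2\eps|\zeta|}\|a\|_\eps$ for every
$\eps>0$. Since the norms $\|\cdot\|_\eps$ increase as $\eps$ decreases,
$\Theta_a\hat u\in L(\cP,A)$ for $u\in\cP'$. Let $\Theta(a\otimes u)$ be its
inverse Fourier transform. As before, $\Theta$ extends to a continuous
operator on $L(\cP,A)$. The identity
\[
P\Theta G=G-J\otimes\pp_0G
\]
holds for $G=a\otimes u$ and hence for all $G$. Thus the kernel of $\pp$ is
the image of $P$, and $\pp$ identifies $\cQ_\omega(\D)$ with $\cP_J'$. Under
this identification, $1\otimes u$ corresponds to the restriction of $u$ to
$\cP_J$. This proves~a).

By~(\ref{quot}), $\cQ_\omega[K]=\pp L(\cP(K),A)$. We give it the quotient
topology, which is a Fr\'echet topology because $\pp$ is continuous. By
Lemma~\ref{dense}, the elements $\lambda^{2n}\otimes u$ with $u\in\cP(K)'$
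span a dense subspace of $L(\cP(K),A)$. Their images $(-\Delta)^nu$ belong to
$\cP(K)'$. This proves~b).

Euclidean motions, derivatives, and convolutions with compactly supported
measures act on $L(\cP,A)$, affect supports in the usual way, and commute
with $\pp$. Multiplication by $x_j$ preserves $\cP_J$, because
$(\dot J/J)\rad\zeta$ is a multiplier of $\cP$. We have
\[
x_j\,\pp(a\otimes u)=\pp(a\otimes x_ju+2\dot a\otimes\partial_ju),
\]
so this multiplication preserves every space $\cQ_\omega[K]$. This proves~c)
and completes the proof of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
By property~c) of Section~\ref{s2}, the Fourier transformation identifies
$L(\cP(K),A)$ with the space of entire functions $\hat G(\lambda,\zeta)$ that
are even in $\lambda$ and satisfy, for every $\eps>0$,
\begin{equation}\label{PWG}
|\hat G(\lambda,\zeta)|\le C_\eps
\exp\bigl(\psi(\lambda)+H_K(\eta)+\eps|\lambda|+\eps|\zeta|\bigr).
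\end{equation}
The Fourier transform of $\pp G$ is $\hat G(\sqrt{\zeta^2},\zeta)$. This is
clear for $G=a\otimes u$ and follows in general by continuity. It
satisfies~(\ref{PW}). It remains to show that every entire $F$
satisfying~(\ref{PW}) arises in this way. We do this by the standard
extension argument based on H\"ormander's estimates.

There is a nondecreasing function $\sigma_0\ge0$ with $\sigma_0(t)=o(t)$ such
that $\log|F|\le\psi\rad\zeta+H_K(\eta)+\sigma_0(|\zeta|)$. Set
\[
\sigma(t)=\sigma_0(1)+\int_1^{\max(1,et)}\sigma_0(s)\,\frac{\d s}{s}.
\]
This function majorizes $\sigma_0$, is $o(t)$, is Lipschitz, and is convex in
$\log t$. Hence
\[
\Psi(\lambda,\zeta)=\psi(\lambda)+H_K(\eta)+\sigma(|\zeta|)
\]
is tame and plurisubharmonic on $\C^{k+1}$. Let $q=\lambda^2-\zeta^2$ and
$\varrho=1+|\lambda|^2+|\zeta|^2$. Set $\chi=\chi_0(\varrho^m|q|^2)$, where
$\chi_0$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. On the
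support of $\chi$, the point $\lambda$ is within $\varrho^{-m/4}$ of
$\pm\sqrt{\zeta^2}$. For large $m$, we therefore have $|F|\le Ce^\Psi$ there.
The smooth $\bar\partial$-closed form $q^{-1}F\bar\partial\chi$ is then
bounded by $C\varrho^Ne^\Psi$. By~\cite[Theorem~4.4.2]{SCV}, it equals
$\bar\partial v$ for a function $v$ with
$\int|v|^2e^{-2\Psi}\varrho^{-N}<\infty$ for some $N$, and $v$ is smooth. The
function $\chi F-qv$ is entire and equals $F$ on the cone $q=0$. Since $\Psi$
is tame, it is bounded by $C\varrho^Ne^\Psi$. Its even part in $\lambda$
satisfies~(\ref{PWG}) and is the required $\hat G$. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cones}$]
Let $K$ first be proper and convex, let $\bar K$ be its closure in $\D$, and
set $\Gamma=\operatorname{int}K^*$. We have $u=\pp G$, where
$G=\sum_na_n\otimes u_n$ is an absolutely convergent series in
$A\mathbin{\hat\otimes_\pi}\cP(\bar K)'$. Each $\hat u_n$ is the boundary
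value of the Laplace transform $L_n$ of $u_n$, which is holomorphic in
$\R^k+i\Gamma$ \cite{Kawai}. The series $F=\sum_na_n\rad\cdot L_n$ converges
in this tube. For $\phi\in\cP$ and small $\eta\in\Gamma$, termwise
integration gives
\[
\widehat{\pp_0G}(\phi)=\int_{\R^k+i\eta}\frac{F(\zeta)}{J\rad\zeta}\,
\phi(\zeta)\,\d\zeta .
\]
Hence $\hat u|_{\R^k}$ is the boundary value of $F$. By
\cite[Theorem~3.10]{Smirnov}, every function holomorphic in $\R^k+i\Gamma$ is
the Laplace transform of an ultrafunctional carried by $K$. Thus $K$ carries
$u^{\mathcal U}$.

If $K$ is a finite union of such cones, we decompose $u$ using flabbiness.
An arbitrary closed cone is an intersection of such finite unions, and an
intersection of carrier cones is a carrier cone
\cite[Theorem~3.7]{Smirnov}. The corollary is proved.
\end{proof}

\section{The criterion of localizability}
\label{s7}

The necessity of~(\ref{main}) rests on the following lemma.

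\begin{lem}
\label{minor}
Let $\omega$ be a weight with $\int_1^\infty\d t/\omega(t)<\infty$. Let
$\varphi\ge0$ be a continuous subharmonic function on $\C$ such that
$\varphi(t)\ge\omega(|t|)$ on $\R$. Then for every $b>0$, there is a
continuous subharmonic function $U$ with
$U\le\varphi-b|\Im\lambda|+C$.
\end{lem}

\begin{proof}
We replace $\varphi$ by $\varphi+\Lambda_0$, where the constant $\Lambda_0$
will be chosen below. Set
\[
Q(z)=\Re\sqrt{1-z^2}-|\Im z| .
\]
The root is holomorphic off the slits $\{t\in\R:|t|\ge1\}$, so $-Q$ is
subharmonic off these slits. In the upper half-plane, $Q$ is the real part of
$\sqrt{1-z^2}+iz$, which takes values in the right half of the unit disc. By
symmetry, $Q$ is continuous on $\C$ and $0\le Q\le1$.

For $\Lambda=2^j\Lambda_0$, $j=0,1,\ldots$, let $R=\rho(4\Lambda)$ and
\[
v_\Lambda(\lambda)=\max\Bigl(0,\ \varphi(\lambda)-\frac\Lambda2Q(\lambda/R),\
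2\varphi(\lambda)-3\Lambda\Bigr).
\]
On the open set $\{\varphi>3\Lambda\}$, we have $v_\Lambda=2\varphi-3\Lambda$.
This set contains all real $t$ with $|t|\ge R$. Off these two slits, all
three functions under the maximum are subharmonic. Hence $v_\Lambda$ is
subharmonic on $\C$, and $0\le v_\Lambda\le2\varphi$.

Let $t$ be real and $\Lambda\le\varphi(t)\le2\Lambda$. Then
$|t|\le\rho(2\Lambda)<R$, and at $t$ the second function under the maximum
exceeds the other two by at least $\Lambda/2$. Near $t$, we therefore have
\begin{equation}\label{kink}
v_\Lambda=\varphi-\frac\Lambda2\Re\sqrt{1-\lambda^2/R^2}
+\frac{\Lambda}{2R}|\Im\lambda| .
\end{equation}
Set $\gamma_\Lambda=2b\rho(4\Lambda)/\Lambda$. The sum
$\sum_\Lambda\gamma_\Lambda$ is at most
$Cb\int_{4\Lambda_0}^\infty\rho(s)s^{-2}\,\d s$, and this integral converges
by the hypothesis. Choose $\Lambda_0$ so that
$\sum_\Lambda\gamma_\Lambda\le1/2$. Then $v=\sum_\Lambda\gamma_\Lambda
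v_\Lambda$ is continuous and subharmonic, and $v\le\varphi$. The function
$U=v-b|\Im\lambda|$ is subharmonic off the real axis. Every real $t$
satisfies $\Lambda\le\varphi(t)\le2\Lambda$ for some $\Lambda$, and
(\ref{kink}) shows that $U$ is subharmonic near $t$ as well. The lemma is
proved.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T3}$]
Suppose~(\ref{main}) holds, and let $\cC(K)$ be the Fourier image of
$\cQ_\omega[K]$. Conditions~I and~II follow from Theorem~\ref{T1}. Let
$G\in\cC(K)$, and let $L$ be the convex hull of $K\cup\{0\}$. By
Theorem~\ref{T2}, $1+|G|$ satisfies~(\ref{PW}) with $L$ in place of $K$. The
exponent in~(\ref{PW}) is tame, so every entire $F$ obeying~(\ref{major})
satisfies the same bounds and belongs to $\cC(L)$. Thus $\cC$ is a support
system. It contains $J\rad\cdot$, and $\omega$ is localizable.

Now suppose that $\int_1^\infty\d t/\omega<\infty$ and that $G$ is a function
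as in Definition~\ref{system}. We have $G=G_0\rad\cdot$, where
$G_0(\lambda)=G(\lambda,0,\ldots,0)$ is even and entire. Let $L$ be the
compact set provided by~III, and fix $b>\operatorname{diam}L$. We apply
Lemma~\ref{minor} to $\varphi=\log^+|G_0|$. By~\cite[Theorem~4.4.4]{SCV},
there is an entire function $f\not\equiv0$ for which
$|f|^2e^{-2U}(1+|\lambda|)^{-N}$ is integrable over $\C$ for some $N$. Hence
\begin{equation}\label{f}
\int_\C\frac{|f(\lambda)|^2e^{2b|\Im\lambda|}}{1+|G_0(\lambda)|^2}\,
(1+|\lambda|)^{-N}<\infty .
\end{equation}
Replacing $f$ by the even part of $f$ or of $\lambda f$ and increasing $N$,
we can assume that $f$ is even.

Let $\mu$ be the uniform probability measure on the sphere
$\Sigma=\{|x|=b\}$. Then $\hat\mu=e\rad\cdot$, where $e$ is an even entire
function with $|e(\lambda)|\le e^{b|\Im\lambda|}$. We claim that both
$F=f\rad\cdot$ and $\hat\mu F$ satisfy~(\ref{major}). On the set
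$|\zeta^2|\le1$, the functions $F$ and $\hat\mu$ are bounded. Its complement
is covered by the sets where $|\zeta_j|\ge k^{-1/2}$, $j=1,\ldots,k$. On the
$j$th set, we replace the variable $\zeta_j$ by $\lambda=\sqrt{\zeta^2}$. The
Jacobian is $|\lambda/\zeta_j|^2\le k|\lambda|^2$, and $|\lambda|\le|\zeta|$.
The claim thus follows from~(\ref{f}) if the exponent in~(\ref{major}) is
large enough.

By~III, both $F$ and $\hat\mu F$ belong to $\cC(L)$. By~II, we also have
$\hat\mu F\in\cC(L+\Sigma)$. Since $b>\operatorname{diam}L$, the sets $L$ and
$L+\Sigma$ are disjoint, and~I gives $\hat\mu F=0$. This is impossible,
because neither $\hat\mu$ nor $F$ vanishes identically. The theorem is
proved.
\end{proof}

\section{Conclusion}
\label{s8}

There are thus three thresholds for the growth $e^{\omega}$ of Fourier
transforms. Test functions of compact support exist while
$\int^\infty\omega(t)t^{-2}\,\d t<\infty$. Hyperfunctions suffice while
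$\omega(t)=o(t)$. Supports, flabbiness, and a Paley--Wiener theorem survive
as long as $\int^\infty\d t/\omega(t)=\infty$. Above the last threshold,
supports in the sense of Definition~\ref{system} are impossible, which
justifies the use of carrier cones in~\cite{Sol,Smirnov}.

Two limitations should be kept in mind. First, the construction uses the
Euclidean metric. We do not claim that $\cQ_\omega$ is Lorentz invariant or
is a module over all real analytic functions, so the results do not by
themselves give a new relativistic locality axiom. Second, the negative half
of Theorem~\ref{T3} concerns $O(k)$-invariant symbols and notions of support
with the Paley--Wiener property~III. We have not determined whether the
invariance assumption can be dropped.

\appendix
\section{Proof of Lemma~\ref{conf}}
\label{app}

The function $\rho$ increases, and $\rho(s)/s$ is nonincreasing and tends to
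zero. Hence $\rho(s')\le\rho(s)(1+s'/s)$ for all $s,s'>0$, and the least
concave majorant $\tilde\rho$ of $\rho$ satisfies
$\rho\le\tilde\rho\le2\rho$. We replace $\tilde\rho$ on $[0,1]$ by the linear
function joining the origin to $(1,\tilde\rho(1))$. Then
$\tilde\rho(s)=4\int\min(s,\sigma)\,\d\nu(\sigma)$, where
$\nu=-\tilde\rho''/4$ is a finite positive measure on $[1,\infty)$. Set
\[
g(w)=\int\frac{w\sigma}{w+\sigma}\,\d\nu(\sigma),\qquad
w\notin(-\infty,-1] .
\]
For $s>0$, the integrand lies between $\min(s,\sigma)/2$ and
$\min(s,\sigma)$. This gives the first part of~a).

Let $w=re^{i\theta}$. By symmetry, we can assume that $0\le\theta\le\pi/2$.
The integrand has argument in $[0,\theta]$, and its modulus lies between
$r\sigma/(r+\sigma)$ and $\sqrt2\,r\sigma/(r+\sigma)$. Hence
$g(w)\in\bar\Hh$, and the second part of~a) holds. In particular,
$|g(w)|\to\infty$ as $|w|\to\infty$.

For distinct $w_1,w_2\in\bar\Hh$, we have
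\[
\frac{g(w_1)-g(w_2)}{w_1-w_2}=
\int\frac{\sigma^2\,\d\nu(\sigma)}{(w_1+\sigma)(w_2+\sigma)} .
\]
The argument of the denominator stays in one of the intervals $[0,\pi)$,
$(-\pi,0]$, and $(-\pi/2,\pi/2)$, according to the signs of $\Im w_1$ and
$\Im w_2$. The integral therefore does not vanish. Thus $g$ is injective and
proper on $\bar\Hh$, and so it is a homeomorphism onto a closed set.

Further,
\[
\Re\bigl(e^{i\theta}g'(w)\bigr)=
\int\frac{\sigma^2\bigl((r^2+\sigma^2)\cos\theta+2r\sigma\bigr)}
{|w+\sigma|^4}\,\d\nu(\sigma)\ge\frac{cr}{(1+r)^4}.
\]
Together with $g'(0)>0$, this proves~b).

Finally,
\[
\Im g(w)=\int\frac{\sigma^2r\sin\theta}{|w+\sigma|^2}\,\d\nu(\sigma)
\ge rg'(r)\sin\theta .
\]
Since $\omega(2t)=O(\omega(t))$, part~a) gives a constant $B>1$ such that
$g(Br)\ge2g(r)$ for large $r$. The function $g$ is concave on $[0,\infty)$,
so $g(r)\le g(Br)-g(r)\le Brg'(r)$ for these $r$. As $g'>0$ on $[0,\infty)$,
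an inequality of the same form holds for all $r>0$. Hence
$\Im g(w)\ge c|g(w)|\sin\theta$, which implies~c). The lemma is proved.

\end{document}
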